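\documentclass{amsart}
\usepackage{fullpage,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\area}{area}
\newcommand{\C}{\mathcal C}
\newcommand{\Cs}{\mathcal C^s}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M}
\newcommand{\OO}{\mathcal O}
\newcommand{\Sy}{\mathcal S}
\newcommand{\HH}{\mathbb H}
\newcommand{\Z}{\mathbb Z}
\newcommand{\hull}{\mathfrak H}

\title{Pseudo-Anosov subgroups of surface bundles over graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f_1,\dots,f_k$ be mapping classes of a surface $S$, at most one of which is reducible of infinite order. We show that, once the $f_i$ are replaced by suitable powers, every finitely generated, purely pseudo-Anosov subgroup of the $\pi_1S$--extension of $\langle f_1,\dots,f_k\rangle$ is convex cocompact. The case $k=1$ is the theorem on fibered $3$--manifold groups completed by Leininger and Russell. The same conclusion holds for the extension of a random subgroup of the mapping class group.
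\end{abstract}

\maketitle

\section{Introduction}

A convex cocompact subgroup of a mapping class group, in the sense of Farb and Mosher \cite{FM}, is always finitely generated. It is also \emph{purely pseudo-Anosov}: all of its elements of infinite order are pseudo-Anosov. Farb and Mosher asked about the converse \cite[Question 1.5]{FM}. We prove the converse inside the fundamental groups of a large family of surface bundles over graphs.

Let $S$ be a connected, orientable surface of finite type with $\chi(S)<0$, and let $S^z$ be $S$ punctured at a point $z$. The group $\Gamma=\Mod(S^z,z)$ of mapping classes fixing the new puncture sits in the Birman exact sequence
\[1\longrightarrow\pi_1S\longrightarrow\Gamma\xrightarrow{\ \Phi_*\ }\Mod(S)\longrightarrow1.\]
For $H<\Mod(S)$ put $\Gamma_H=\Phi_*^{-1}(H)$, and abbreviate $\Gamma_{\langle f\rangle}$ to $\Gamma_f$. When $H$ is free, $\Gamma_H$ is the fundamental group of an $S$--bundle over a graph. Leininger and Russell \cite{LR}, completing work in \cite{KLS,DKL}, answered the question for subgroups of $\Gamma_f$, where the graph is a circle. Our main result allows any number of circles.

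\begin{theorem}\label{T:main}
Let $f_1,\dots,f_k\in\Mod(S)$, and suppose that at most one $f_i$ is reducible of infinite order. There is $N\geq1$ with the following property. If $H=\langle f_1^N,\dots,f_k^N\rangle$, then a subgroup $G<\Gamma_H$ is convex cocompact in $\Mod(S^z)$ if and only if it is finitely generated and purely pseudo-Anosov.
\end{theorem}

The exponent $N$ does not depend on $G$. Since $\Gamma_{f^N}$ has finite index in $\Gamma_f$, the case $k=1$ is exactly \cite[Theorem 1.3]{LR}, which is an ingredient in our proof. Any number of reducible generators is allowed if they are first pulled apart.

\begin{theorem}\label{T:apart}
Let $f_1,\dots,f_k$ be reducible and let $g$ be pseudo-Anosov. There is $m\geq1$ such that, for all large $N$, the conclusion of Theorem~\ref{T:main} holds for $H=\langle g^{iN}f_i^mg^{-iN}\mid 1\leq i\leq k\rangle$.
\end{theorem}

For generic monodromies no powers are needed.

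\begin{theorem}\label{T:random}
Let $\mu$ be a probability measure on $\Mod(S)$ whose support is finite, generates $\Mod(S)$ as a semigroup, and contains a pseudo-Anosov element. Let $H$ be generated by $k$ independent $\mu$--random walks of length $n$. Then the conclusion of Theorem~\ref{T:main} holds for $H$ with probability tending to $1$ as $n\to\infty$.
\end{theorem}

All three statements follow from one ping-pong criterion, Theorem~\ref{T:tree}.

\begin{remark}
We have not been able to remove the restriction on reducible elements from Theorem~\ref{T:main}, or to treat every convex cocompact free group $H$. Our argument needs each edge of the base graph to contain a long stretch of a pseudo-Anosov axis.
\end{remark}

\subsection{Known results}
Ryang asked for which $H$ the conclusion of Theorem~\ref{T:main} holds \cite[Question 1.2]{Ryang}. It was proved for finite $H$ by Kent--Leininger--Schleimer \cite{KLS}, for pseudo-Anosov cyclic $H$ by Dowdall--Kent--Leininger \cite{DKL}, and for reducible cyclic $H$ by Leininger--Russell \cite{LR}. Ryang proved it for all virtually abelian $H$ \cite{Ryang}. Our theorems go in a different direction from Ryang's, and to our knowledge they give the first examples in which $H$ contains two independent pseudo-Anosov elements. When $\Gamma_H$ is word hyperbolic, \cite{DKL} shows that a purely pseudo-Anosov subgroup is convex cocompact under the additional hypothesis that it is undistorted in $\Gamma_H$. For the groups above we replace that hypothesis by finite generation. Outside the Birman exact sequence, the converse is known in admissibly embedded right-angled Artin groups \cite{KMT} and in the Goeritz and handlebody groups of genus two \cite{Tsh,CL}.

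\subsection{Proof summary}
In \cite{LR,Ryang} the group $G$ acts freely on a tree, and in \cite{DKL} it is a Kleinian group. Neither structure is available here. Instead we use a tree $T$ on which $H$ acts. Over each edge of $T$, the universal cover of the bundle contains a long slab of the universal cover $\HH^3$ of a pseudo-Anosov mapping torus. We divide the slab into levels and the levels into cells, and we count the $G$--orbits of cells that are visited by geodesics joining elements of $G$ at word distance at most $R$. Let $\|\OO\|_R$ be the count for two levels near the ends of each slab, and $\|\M\|_R$ the count for one level in the middle. If $\|\OO\|_R$ stays bounded as $R\to\infty$, then geodesics can be cut into pieces to which the theorem of \cite{LR} applies, and $G$ is convex cocompact; see \S\ref{S:second}.

The bound comes from two inequalities, for slabs of length at least $N$:
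\[\|\M\|_R\leq\frac CN\|\OO\|_R+O(1),\qquad\|\OO\|_R\leq C'\|\M\|_R+O(1).\]
The error terms depend on $G$, but $C$ and $C'$ do not. For the first inequality, we show that the cells visited inside a slab lie near convex hulls of graphs built from the cells at its ends. The Gauss--Bonnet formula bounds the boundary area of such a hull. A nonabelian free group of reducible elements acts freely on the cosets of any purely pseudo-Anosov subgroup, and this turns the area bound into a volume bound. Some level therefore meets the hull in few cells. At vertices of $T$ with trivial stabilizer, the second inequality is proved in the same way. At the other vertices it is a counting argument in the tree dual to the reducing curves.

\section{Preliminaries}

Fix a complete hyperbolic metric of finite area on $S$, with universal cover $\HH^2$. Curves on $S$ are realized as geodesics. We write $\C(S)$ for the curve graph, which is the Farey graph if $S$ is a once-punctured torus or a four-punctured sphere. It is hyperbolic, and pseudo-Anosov elements act on it loxodromically \cite{MM1}. If $S$ is a thrice-punctured sphere, Theorem~\ref{T:main} follows from Theorem~\ref{T:LR} below, so we exclude this case.

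\subsection{Regions and sections}\label{S:regions}
A curve $u$ on $S^z$ is \emph{surviving} if it becomes an essential curve $\Phi(u)$ on $S$ when $z$ is filled in. A \emph{region} of a curve $v$ on $S$ is the closure of a complementary component of the lifts of $v$ in $\HH^2$. The surviving curves $u$ with $\Phi(u)=v$ correspond bijectively to the regions $\hull_u$ of $v$. The group $\Gamma$ acts on $\partial\HH^2$, and the ideal boundary $\Lambda_u$ of $\hull_u$ satisfies $\Lambda_{xu}=x\Lambda_u$ for $x\in\Gamma$. See \cite{KLS} and \cite[\S2]{LR}.

We say that $u$ and $u'$ \emph{meet} if $\hull_u\cap\hull_{u'}\neq\emptyset$. This happens exactly when some complete geodesic in $\hull_u$ crosses or equals one in $\hull_{u'}$, so the relation is $\Gamma$--invariant. Let $\Cs$ be the graph of surviving curves in which $u$ and $u'$ are adjacent if they meet and $d(\Phi(u),\Phi(u'))\leq1$. Outside the two Farey cases this is the surviving curve graph studied in \cite{GLP}.

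If $y\in\HH^2$ lies on no lift of a simple closed geodesic, let $\iota_y(v)$ be the curve whose region is the region of $v$ containing $y$; compare \cite{LMS}. Then $\iota_y\colon\C(S)\to\Cs$ is a simplicial section of $\Phi$, hence an isometric embedding. Any two curves in its image meet. Regions of distinct curves that intersect have intersecting interiors, which gives the following.
\begin{itemize}
\item[$(*)$] If $u$ and $u'$ meet, then they are equal, adjacent in $\Cs$, or joined by a geodesic of the form $\iota_y([\Phi(u),\Phi(u')])$.
\end{itemize}

The graph $\Cs$ is connected, since the fibers of $\Phi$ are trees. It is hyperbolic by \cite[Corollary 1.5]{Vokes}. That result applies to a connected graph of curves, invariant under the pure mapping class group, in which adjacent curves have bounded intersection number. It gives hyperbolicity provided that no witness is an annulus and no two witnesses are disjoint, where a \emph{witness} is a subsurface cut by every vertex. In $\Cs$, adjacent curves intersect at most twice. A proper witness has no surviving boundary curve, so it is the complement of a disk containing $z$ and one other puncture. No two such subsurfaces are disjoint.

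\subsection{Convex cocompactness}
A finitely generated subgroup of a mapping class group is convex cocompact if and only if its orbit map to the curve graph is a quasi-isometric embedding \cite{KL,Ham05}, and also if and only if it is undistorted and purely pseudo-Anosov \cite{BBKL}. The orbit map $\Gamma\to\Cs$ and the inclusion $\Cs\to\C(S^z)$ are Lipschitz, so we obtain the following.

\begin{theorem}\label{T:cc}
A finitely generated, purely pseudo-Anosov subgroup of $\Gamma$ is convex cocompact if and only if its orbit map to $\Cs$ is a quasi-isometric embedding.
\end{theorem}

\begin{theorem}[\cite{KLS,DKL,LR}]\label{T:LR}
For any $f\in\Mod(S)$, every finitely generated, purely pseudo-Anosov subgroup of $\Gamma_f$ is convex cocompact.
\end{theorem}

\subsection{Guessing geodesics}

\begin{theorem}[{\cite[Proposition 3.1]{Bow14}}]\label{T:guess}
Suppose that each pair of vertices $u,u'$ of a connected graph $W$ is assigned a connected subgraph $L(u,u')$ containing them. Suppose that, for some $M$, the subgraph $L(u,u')$ always lies within $M$ of $L(u,u'')\cup L(u'',u')$, and has diameter at most $M$ when $d(u,u')\leq1$. Then $W$ is hyperbolic, and the Hausdorff distance from $L(u,u')$ to any geodesic from $u$ to $u'$ is bounded in terms of $M$.
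\end{theorem}

\section{Set up}

\subsection{Marked trees}
Fix a curve $\alpha$ on $S$. For each pseudo-Anosov $g$ choose $\lambda_g\colon\C(S)\to\Z$ so that $g^{\lambda_g(v)}\alpha$ is a point of $\langle g\rangle\alpha$ nearest to $v$. We arrange that $\lambda_g(gv)=\lambda_g(v)+1$ and $\lambda_{g^{-1}}=-\lambda_g$. There is $c=c(g)\geq1$ such that $\lambda_g$ is $c$--Lipschitz, and its values on any geodesic lie within $c$ of the interval between its values at the endpoints. For a surviving curve $u$ we write $\lambda_g(u)=\lambda_g(\Phi(u))$.

An infinite order reducible class is \emph{pure} if it preserves each curve and each complementary component of its canonical reduction system, and is the identity or pseudo-Anosov on each component. Every infinite order reducible class has a pure power.

\begin{definition}\label{D:tree}
Let $H$ be a group with a homomorphism to $\Mod(S)$. A \emph{marked tree} for $H$ is a tree $T$ with at least one edge, on which $H$ acts cocompactly with trivial edge stabilizers. Each oriented edge $e$ carries a label $(\varphi_e,g_e,n_e)$, where $\varphi_e\in\Mod(S)$, $g_e$ is pseudo-Anosov, and $n_e\geq1$. Setting
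\[\lambda_e(v)=\lambda_{g_e}(\varphi_e^{-1}v),\qquad\D_e=\{v\mid\lambda_e(v)\geq0\},\]
we require the following.
\begin{enumerate}
\item For $\beta\in H$, the label of $\beta e$ is $(\beta\varphi_e,g_e,n_e)$. The label of the reversed edge $\bar e$ is $(\varphi_eg_e^{n_e},g_e^{-1},n_e)$, so that $\lambda_{\bar e}=n_e-\lambda_e$.
\item As $e$ ranges over the edges issuing from any one vertex, the sets $\D_e$ are pairwise disjoint.
\item Each vertex stabilizer is trivial, or is generated by an element mapping to a pure reducible class.
\end{enumerate}
The \emph{type} of a vertex with trivial stabilizer is the list of the $g_e$ for the edges issuing from it. The \emph{type} of a vertex with stabilizer $\langle f\rangle\neq1$ consists of $f$ and the pairs $(\varphi_e,g_e)$ for those edges. It is taken up to conjugating $f$ and left multiplying all $\varphi_e$ by one mapping class.
\end{definition}

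The \emph{slab} of $e$ is the nonempty set $\{0\leq\lambda_e\leq n_e\}$. If a reduced edge path of length at least two begins with $e$ and ends with $e'$, then (1), (2) and induction give
\begin{equation}\label{E:nest}
\D_{e'}\subset\{\lambda_e>n_e\}.
\end{equation}
Distinct unoriented edges therefore have disjoint slabs. It follows that $H\to\Mod(S)$ is injective, and we identify $H$ with its image. The group $H$ is free, so $\Gamma_H$ is torsion free.

\begin{theorem}\label{T:tree}
For every finite set of types there is $N$ with the following property. Suppose $H$ has a marked tree whose vertices have these types, and $n_e\geq N$ for all $e$. Then every finitely generated, purely pseudo-Anosov subgroup of $\Gamma_H$ is convex cocompact.
\end{theorem}

\subsection{The geometry of one pseudo-Anosov}\label{S:one}
Fix a pseudo-Anosov $g$ and write $\lambda=\lambda_g$. By Thurston's hyperbolization theorem, $\Gamma_g$ acts on $\HH^3$ as a lattice. There is a continuous equivariant map $\kappa\colon\partial\HH^2\to\partial\HH^3$ that identifies the two endpoints of each lifted leaf of either invariant lamination of $g$ \cite{CT,Bow07}.

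Choose an invariant family of open horoballs with disjoint closures, one for each parabolic point $\zeta\in\partial\HH^2$. (There are none if $S$ is closed.) Points outside these horoballs are \emph{thick}. Choose a continuous \emph{height} $h\colon\HH^3\to\mathbb R$ with $h(xy)=h(y)+t$ whenever $\Phi_*(x)=g^t$. We arrange that on each horoball, placed at infinity in the upper half-space, $h$ is an affine function of the horizontal coordinate. Fix a thick point $y_0$ of height $0$ and a curve $u_0$ with $\Phi(u_0)=\alpha$. Distances in $\partial\HH^3$ are visual distances from $y_0$.

Let $u_{\zeta,t}$ be the unique curve with $\Phi(u_{\zeta,t})=g^t\alpha$ and $\zeta\in\Lambda_{u_{\zeta,t}}$. Define a $\Gamma_g$--equivariant map $\psi$ from $\HH^3$ to the set of surviving curves as follows. It equals $u_0$ on a bounded set of representatives for the orbits of thick points, and $\psi(y)=u_{\zeta,\lfloor h(y)\rfloor}$ on the horoball of $\zeta$. Then $\psi$ takes finitely many values on each compact set, and $|\lambda\circ\psi-h|$ is bounded.

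Let $Q_u$ be the set of thick points on geodesics with both ends in $\kappa(\Lambda_u)$. It is nonempty, because $\Phi(u)$ is represented by a loxodromic element. Finally, let $W$ be the graph of surviving curves in which $u$ and $u'$ are adjacent if they meet and $|\lambda(u)-\lambda(u')|\leq c$. It contains $\Cs$, and it allows us to compare geodesics in $\Cs$ with geodesics in $\HH^3$.

\begin{proposition}\label{P:compare}
The graph $W$ is hyperbolic, and there is $D$ such that the following hold in $W$.
\begin{enumerate}
\item Every geodesic of $\Cs$ is within Hausdorff distance $D$ of any geodesic of $W$ with the same endpoints.
\item For every $u$, the set $\psi(Q_u)$ lies within $D$ of $u$.
\item For all $y,y'\in\HH^3$, the set $\psi([y,y'])$ is within Hausdorff distance $D$ of any geodesic from $\psi(y)$ to $\psi(y')$.
\end{enumerate}
\end{proposition}

The proof uses the following lemma. Fix a basepoint in $\HH^2$.

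\begin{lemma}\label{L:CT}
For each $\epsilon>0$ there are $L$ and $r$ such that the following hold.
\begin{enumerate}
\item If $u$ and $u'$ meet, and $\lambda(u),\lambda(u')$ are both at least $L$ or both at most $-L$, then $\diam\kappa(\Lambda_u\cup\Lambda_{u'})<\epsilon$.
\item If $d(\kappa(\xi),\kappa(\xi'))\geq\epsilon$ and $|\lambda(v)|\geq L$, then the geodesic $(\xi,\xi')$ crosses at least four lifts of $v$ within distance $r$ of the basepoint.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\lambda(v_n)\to+\infty$ or $\lambda(v_n)\to-\infty$, then $v_n$ converges to the corresponding fixed point of $g$ in $\partial\C(S)$. Every Hausdorff limit of the $v_n$ then contains the corresponding invariant lamination $\nu$ \cite{Ham06}. Let $\widetilde\nu$ be its lift. A complete geodesic that crosses no leaf of $\widetilde\nu$ is a leaf or lies in a complementary component. The map $\kappa$ is constant on the ideal boundary of each leaf and, by continuity, of each complementary component.

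Suppose (1) fails along a sequence $u_n,u_n'$, and pass to Hausdorff limits $\Lambda,\Lambda'$ of $\Lambda_{u_n},\Lambda_{u_n'}$. A geodesic with ends in $\Lambda$ crosses no leaf of $\widetilde\nu$, since geodesics in $\hull_{u_n}$ cross no lift of $\Phi(u_n)$. Thus $\kappa$ is constant on $\Lambda$, and likewise on $\Lambda'$. Either these sets intersect, or a geodesic with ends in $\Lambda$ crosses one with ends in $\Lambda'$. In the second case both geodesics lie in one complementary component. So $\kappa$ is constant on $\Lambda\cup\Lambda'$, a contradiction.

Suppose (2) fails along a sequence $\xi_n,\xi_n',v_n$ with $L,r\to\infty$. A limit of the geodesics $(\xi_n,\xi_n')$ has ends that $\kappa$ does not identify, so it crosses a leaf of $\widetilde\nu$. Since no leaf is isolated, it crosses four leaves. For large $n$, the geodesic $(\xi_n,\xi_n')$ crosses four lifts of $v_n$ close to these crossings, a contradiction.
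\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:compare}]
For hyperbolicity and (1) we follow the coning argument of Kapovich and Rafi \cite{KR}. Apply Theorem~\ref{T:guess} to the geodesics of $\Cs$. These form thin triangles. If $u,u'$ are adjacent in $W$ but not in $\Cs$, join them by the geodesic in $(*)$. Each vertex $u''$ on it has $|\lambda(u'')-\lambda(u)|\leq2c$, and is joined to $u$ in $W$ through the curves $\iota_y(g^i\alpha)$ with $i$ between $\lambda(u'')$ and $\lambda(u)$. So this geodesic has bounded diameter in $W$, and so does any other geodesic of $\Cs$ from $u$ to $u'$.

Part (2) is a special case of the following claim.
\begin{itemize}
\item[$(**)$] Let $d_W(u,u')\leq1$ and $\xi,\xi'\in\Lambda_u\cup\Lambda_{u'}$. If a thick point $y$ is within distance $\rho$ of the geodesic $(\kappa(\xi),\kappa(\xi'))$, then $d_W(\psi(y),u)$ is bounded in terms of $\rho$.
\end{itemize}
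By equivariance we may assume that $y$ lies in a fixed compact set and $\psi(y)=u_0$. Then $\kappa(\xi)$ and $\kappa(\xi')$ are a definite distance apart, so $|\lambda(u)|$ is bounded by Lemma~\ref{L:CT}(1). By uniform continuity, $\xi$ and $\xi'$ are also a definite distance apart. The geodesic $(\xi,\xi')$ stays close to $\hull_u\cup\hull_{u'}$, so one of these regions meets a fixed compact subset of $\HH^2$. Choose a generic point $w$ of that region near this set. The curves $\iota_w(g^i\alpha)$ give a bounded path in $W$ from $u$ or $u'$ to $\iota_w(\alpha)$, for which there are only finitely many possibilities. This proves $(**)$.

For (3), note first that $\psi$ sends paths to coarsely connected subsets of $W$. We check that it sends a geodesic triangle $y_1y_2y_3$ to a thin one. Let $y\in[y_1,y_2]$. If $y$ is thick, it is within distance $1$ of a point on another side, and the two images are close by cocompactness. Suppose that $y$ lies in a horoball $\mathcal B$. Extend $h|_{\mathcal B}$ to a function $h'$ of the horizontal coordinate on all of $\HH^3$. It is monotone on geodesics, and has bounded variation on any geodesic segment missing $\mathcal B$. Some point of another side, say $[y_1,y_3]$, has the same value of $h'$ as $y$. If this side meets $\mathcal B$, it contains a point of $\mathcal B$ of height close to $h(y)$, and we are done. Otherwise $h(y)$ is close to $h'(y_1)$, and hence to the height of the thick point where $[y_1,y_2]$ enters $\mathcal B$. This reduces us to the thick case.

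Now choose $j(u)\in Q_u$ for each $u$. Let $L(u,u')$ be $\{u,u'\}\cup\psi([j(u),j(u')])$ with its bounded gaps filled in. If $d_W(u,u')\leq1$, then $[j(u),j(u')]$ stays close to three geodesics as in $(**)$, so its thick points map close to $u$. So do its other points, since $h$ is monotone along its passage through each horoball. Theorem~\ref{T:guess} now gives (3) for the segments $[j(u),j(u')]$.

By thinness, it remains to bound the diameter of $\psi([y,j(\psi(y))])$. If $y$ is thick, it is boundedly close to $Q_{\psi(y)}$, and the preceding argument applies. If $y$ lies in a horoball, first move it vertically to the boundary of the horoball. This changes $\psi$ by a bounded amount.
\end{proof}

\subsection{Cuts and cells}
For the rest of the paper, apart from \S\ref{S:first}, fix a marked tree $T$ as in Theorem~\ref{T:tree} and a finitely generated, purely pseudo-Anosov $G<\Gamma_H$. Then $G$ acts freely on $\Cs$, and the stabilizer in $G$ of each edge of $T$ is $G_0=G\cap\pi_1S$.

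A constant is \emph{uniform} if it depends only on $S$, $\alpha$, and the finitely many pseudo-Anosov classes occurring in the given types. We use an integer $t_0$, chosen large compared with the uniform constants that appear below. The number $N>4t_0$ is chosen last, in \S\ref{S:combine}.

Orient the edges of $T$ in an $H$--invariant way. For each edge $e$, translate the objects of \S\ref{S:one} for $g_e$ by a lift of $\varphi_e$ to $\Gamma$. We obtain a graph $W_e$, a copy $\HH^3_e$ of $\HH^3$, maps $h_e$ and $\psi_e$, and curves $u^e_{\zeta,t}$. These do not depend on the lift, and $\Gamma_H$ permutes them. Choose points $j_e(u)\in Q_u\subset\HH^3_e$, equivariantly under $G$.

A \emph{cut} is a pair $(e,t)$, where $t$ is an integer with $t_0\leq t\leq n_e-t_0$. We picture it as a point of the edge $e\cong[0,n_e]$. A \emph{cell} of $(e,t)$ is an element $x\in\Gamma$ with $\Phi_*(x)=\varphi_eg_e^t$. We identify $x$ with the thick point $xy_0\in\HH^3_e$, which has height $t$. A \emph{cut system} is one of the following:
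\begin{itemize}
\item the \emph{outer system} $\OO$, consisting of all the cuts $(e,t_0)$ and $(e,n_e-t_0)$;
\item a \emph{middle system} $\M$, which is a $G$--invariant choice of one cut $(e,t_e)$ on each edge, with $2t_0\leq t_e\leq n_e-2t_0$.
\end{itemize}

Choose a vertex $o$ of $\Cs$ with $\Phi(o)=\varphi_e\alpha$ for some edge $e$. By \eqref{E:nest}, no point of the orbit $Go$ satisfies $0<\lambda_e<n_e$ for any $e$. Fix a word metric on $G$ and transfer it to $Go$. Let $r_1$ be a uniform constant, to be chosen in Lemma~\ref{L:anchor}. For $R\geq1$, let $X_R(e,t)$ be the set of cells of $(e,t)$ within distance $r_1$ of a segment $[j_e(a),j_e(b)]$, where $a,b\in Go$ have word distance at most $R$. For a cut system $\Sy$, put
\[\|\Sy\|_R=\#\Big(G\Big\backslash\bigsqcup_{(e,t)\in\Sy}X_R(e,t)\Big).\]
This number is finite. Indeed, there are finitely many orbits of pairs $(a,b)$, and each pair contributes finitely many cells for each $e$. If it contributes any, then by Proposition~\ref{P:compare} a fixed geodesic from $a$ to $b$ in $\Cs$ visits the slab of $e$. This happens for only finitely many $e$.

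\subsection{Cross-sections and local graphs}
For each of the classes $g_e$, let $B$ be a large finite connected subgraph of $\Cs$ containing $u_0$. The \emph{cross-section} $E_R(e,t)\subset\Cs$ is the union of the graphs $xB$ for $x\in X_R(e,t)$, together with all the vertices $u^e_{\zeta,t}$. On it, $|\lambda_e-t|$ is uniformly bounded. Fix $\delta\geq1$ so that every geodesic triangle in $\Cs$, viewed as a polygon, can be triangulated by diagonals of length at most $\delta$.

\begin{lemma}\label{L:anchor}
The constant $r_1$ and the graphs $B$ can be chosen uniformly so that the following holds. Let $\gamma$ be a geodesic of $\Cs$ joining orbit points at word distance at most $R$, and let $u\in\gamma$ satisfy $|\lambda_e(u)-t|\leq c\delta$. Then one can assign to $u\in\gamma$, equivariantly and independently of $R$, a vertex of $E_R(e,t)$ at uniformly bounded distance from $u$ in $W_e$. We call it the \emph{anchor} of $u$. If $u'\in\gamma'$ is another such vertex, $d_{\Cs}(u,u')\leq\delta$, and $\gamma,\gamma'$ share an endpoint, then the two anchors lie in the same component of $E_R(e,t)$.
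\end{lemma}

\begin{proof}
Let $a,b$ be the endpoints of $\gamma$. By Proposition~\ref{P:compare}, there is $y\in[j_e(a),j_e(b)]$ with $\psi_e(y)$ uniformly close to $u$. If $y$ lies in the horoball of $\zeta$, the anchor is $u^e_{\zeta,t}$. If $y$ is thick, it is $xu_0$, where $x$ is a cell of $(e,t)$ nearest to $y$.

Let $y'$ be the point chosen for $u'$. By Proposition~\ref{P:compare}(3), $|h_e-t|$ is uniformly bounded on $[y,y']$. So each thick point of $[y,y']$ is uniformly close to its nearest cells $x$ of $(e,t)$. The segment $[y,y']$ lies within distance $1$ of the two segments containing $y$ and $y'$, so these cells belong to $X_R(e,t)$ if $r_1$ is large. If $B$ is large, the graphs $xB$ for nearby thick points overlap, and $xB$ contains $u^e_{\zeta,t}$ whenever the thick point lies on the boundary of the horoball of $\zeta$. Following $[y,y']$ thus gives a path between the anchors.
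\end{proof}

Fix a cut system $\Sy$. Its \emph{pieces} are the components of $T\smallsetminus\Sy$. A curve lies \emph{behind} $(e,t)$ if $\lambda_e\leq t$ on it, and \emph{in front} otherwise. Two curves at distance at most $\delta$ \emph{straddle} a cut if they lie on opposite sides of it. In that case both lie in the slab of $e$, and they straddle no other cut of $\Sy$. For each curve there is a unique piece on the same side of every cut, and we say that the curve \emph{lies in} this piece. For curves in a slab this follows from \eqref{E:nest}, and for the others it follows from the connectivity of $\C(S)$. The anchor of a straddling pair means the anchor of its rear vertex.

Choose, equivariantly, a geodesic of $\Cs$ between each pair of orbit points at word distance $1$. Call these \emph{generator paths}. Along each generator path, list in order its initial point, the anchors of its straddling edges, and its terminal point. Join consecutive entries by an abstract edge, called a \emph{link}, and assign the link to the piece in which the intervening subpath lies. Even as $\Sy$ varies, only finitely many $G$--orbits of links occur, and they do not depend on $R$.

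The \emph{local graph} $\Theta_R(U)$ of a piece $U$ is the union of the cross-sections of the cuts bounding $U$, the orbit points lying in $U$, and the links assigned to $U$. We write $O(1)$ for a quantity that is bounded independently of $R$ and $\Sy$, but may depend on $G$ and $T$. If $m_R(\Sy)$ is the number of $G$--orbits of edges in the disjoint union of the local graphs, then
\begin{equation}\label{E:edges}
m_R(\Sy)\leq C_0\|\Sy\|_R+O(1)
\end{equation}
for a uniform constant $C_0$.

Let $\gamma$ be a geodesic of $\Cs$ joining orbit points $a,b$ at word distance at most $R$. A subsegment $[u',u'']$ is \emph{carried by} $U$ if there are vertices $q',q''$ in one component of $\Theta_R(U)$ with the following property. Either $q'=u'=a$, or $q'$ is the anchor of $u'$ for a cut bounding $U$; and the same holds for $q''$, $u''$ and $b$.

\begin{lemma}\label{L:tracks}
Every vertex of $\gamma$ that lies in $U$ belongs to a subsegment carried by $U$. Moreover, $\gamma$ is a concatenation of at most $|\gamma|+1$ subsegments, each carried by some piece.
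\end{lemma}

\begin{proof}
Let $w$ be a concatenation of generator paths along a word geodesic from $a$ to $b$. Join $a$ by a geodesic to each vertex of this word geodesic, using $\gamma$ for $b$, and triangulate the resulting triangles. We obtain a triangulated disk with boundary $\gamma\cup w$, whose edges have length at most $\delta$ in $\Cs$. Each small triangle has either no straddling edges, or two that straddle the same cut. Joining their midpoints gives disjoint arcs and circles, called tracks. By Lemma~\ref{L:anchor}, the anchors of the edges crossed by one track lie in one component of a cross-section.

Cut the disk along the tracks that are arcs, and let $\Delta$ be a component meeting $\gamma$. The vertices on $\partial\Delta$ lie in a single piece $U$, and the tracks on $\partial\Delta$ belong to cuts bounding $U$. The first and last points of $\gamma\cap\Delta$ are joined by an arc of $\partial\Delta$ made of tracks and subpaths of $w$. Replacing the tracks by paths in cross-sections, and the subpaths of $w$ by links, gives a path in $\Theta_R(U)$. Now move each of the two points that is the midpoint of a straddling edge to the rear vertex of that edge. The subsegment between the resulting vertices is carried by $U$, which proves the first statement. For the second, subdivide $\gamma$ at the tracks running from $\gamma$ to $w$. Consecutive subdivision points are the first and last points of $\gamma$ in a single component $\Delta$.
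\end{proof}

\section{Reduction to a bound on the number of cells}

\subsection{First reduction}\label{S:first}
We deduce the theorems of the introduction from Theorem~\ref{T:tree}. In each case only the ``if'' direction needs proof.

\begin{lemma}\label{L:pingpong}
Let $g_1,\dots,g_l$ be pseudo-Anosov classes with $2l$ distinct fixed points in $\partial\C(S)$. For all large $s$, the $2l$ sets $\{\pm\lambda_{g_i}\geq s\}$ are pairwise disjoint. If $f$ is reducible of infinite order, $s$ is large, and $m$ is large with $f^m$ pure, then all the sets $f^{mj}\{\pm\lambda_{g_i}\geq s\}$, $j\in\Z$, are pairwise disjoint.
\end{lemma}

\begin{proof}
As $s\to\infty$ the sets shrink to the fixed points, which gives the first statement. A pure power of $f$ acts loxodromically on the curve graph of a proper subsurface $Y$, possibly an annulus. For large $s$, geodesics between two points of one of the sets stay far from $\partial Y$. By the bounded geodesic image theorem \cite[Theorem 3.1]{MM2}, the union of the sets has bounded projection to $Y$. For large $m$, every nontrivial power of $f^m$ moves this projection off itself.
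\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main} assuming Theorem~\ref{T:tree}]
Pseudo-Anosov classes with a common fixed point have a common power. So after taking powers and discarding redundant elements, we may assume that the list is $f,g_1,\dots,g_l$, where $f$ is trivial or pure and Lemma~\ref{L:pingpong} holds with $m=1$. By Theorem~\ref{T:LR} we may assume $l\geq1$. Map the free product $\langle f\rangle*\langle\beta_1\rangle*\dots*\langle\beta_l\rangle$ to $\Mod(S)$ by $\beta_i\mapsto g_i^{n+2s}$. Take the Bass--Serre tree whose vertices are the cosets of $\langle f\rangle$, and label the edge from $\langle f\rangle$ to $\beta_i\langle f\rangle$ by $(g_i^s,g_i,n)$. The sets $\D_e$ at the base vertex are the $\langle f\rangle$--translates of the sets $\{\pm\lambda_{g_i}\geq s\}$. So this is a marked tree, and its vertex type does not depend on $n$. Theorem~\ref{T:tree} applies for large $n$. The resulting group contains a power of each of the original mapping classes.
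\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:apart} assuming Theorem~\ref{T:tree}]
We may assume $k\geq2$. Choose $s$ and $m$ so that each $f_i^m$ is trivial or satisfies Lemma~\ref{L:pingpong} for $g$. Form a segment of groups with trivial edge groups, whose $i$-th vertex group is $\langle g^{iN}f_i^mg^{-iN}\rangle$. Label the edge from $i$ to $i+1$ by $(g^{iN+s},g,N-2s)$. The Bass--Serre tree is then a marked tree whose vertex types do not depend on $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:random} assuming Theorem~\ref{T:tree}]
Let $g$ be a pseudo-Anosov class in the support of $\mu$. Take $N$ from Theorem~\ref{T:tree} for vertices with trivial stabilizer, valence $2k$, and all $g_e\in\{g^{\pm1}\}$. Let $w_1,\dots,w_k$ be the random elements. There are $\epsilon,K>0$ such that, for any fixed $L$, the following hold with probability tending to $1$; see \cite[\S3]{MS} and \cite[\S3]{TT}.
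\begin{itemize}
\item Each distance $d(\alpha,w_i\alpha)$ is at least $\epsilon n$.
\item The Gromov products at $\alpha$ between the $2k$ points $w_i^{\pm1}\alpha$ are at most $\epsilon n/10$.
\item The middle half of $[\alpha,w_i\alpha]$ contains a segment of length $L$ that $K$--fellow travels a translate of $\langle g\rangle\alpha$.
\end{itemize}
Take $L$ large compared with $N$ and $K$. Choose $\varphi_i$ and $g_i\in\{g^{\pm1}\}$ so that the curves $\varphi_ig_i^j\alpha$ run forward along this segment, with $j=0$ near its midpoint. In the Cayley tree of the free group on the $w_i$, label the edge from $1$ to $w_i$ by $(\varphi_i,g_i,N)$. For this edge $e$, a geodesic from $\alpha$ to any point of $\D_e$ passes within a bounded distance of $\varphi_i\alpha$. For large $n$, each point of $\D_e$ therefore has Gromov product at least $\epsilon n/5$ with $w_i\alpha$. The same holds for the edge from $1$ to $w_i^{-1}$ and the point $w_i^{-1}\alpha$. Hence the $2k$ sets $\D_e$ at the base vertex are disjoint, and we have a marked tree.
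\end{proof}

\subsection{Second reduction}\label{S:second}
Theorem~\ref{T:tree} follows in turn from the next statement, which we prove in \S\ref{S:bound}.

\begin{proposition}\label{P:bound}
If $N$ is large enough, in terms of the types alone, then $\sup_R\|\OO\|_R<\infty$.
\end{proposition}

\begin{lemma}\label{L:retract}
Let $f$ be trivial or reducible, and let $V<\Gamma_f$ be purely pseudo-Anosov. Suppose $V$ acts freely and cocompactly on a connected graph $\Theta$ whose vertex set is a $V$--invariant subset of $\Cs$. There is $C$ such that $d_\Theta(q,q')\leq Cm$ whenever vertices $q,q'$ of $\Theta$ are joined by a sequence of $m+1$ curves in which consecutive curves meet.
\end{lemma}

\begin{proof}
By Theorems~\ref{T:LR} and \ref{T:cc}, the vertex set of $\Theta$ is quasi-isometrically embedded in $\Cs$, and hence quasiconvex. Let $\Pi$ be a nearest point projection to it. It suffices to bound $d_{\Cs}(\Pi(u),\Pi(u'))$ when $u$ and $u'$ meet. If this distance is large, the geodesic from $(*)$ passes close to both $\Pi(u)$ and $\Pi(u')$. But $\Phi$ is isometric on this geodesic, while $\Phi(\Theta)$ is bounded because $\langle f\rangle$ has bounded orbits in $\C(S)$. This gives the required bound.
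\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:tree} assuming Proposition~\ref{P:bound}]
The sets $X_R(e,t)$ increase with $R$. By Proposition~\ref{P:bound}, the local graphs of $\OO$ are therefore independent of $R$ once $R$ is large. By \eqref{E:edges}, their union has finitely many $G$--orbits of edges. Its component $\Theta$ containing $Go$ is thus quasi-isometric to $G$.

Each component of a local graph has a cocompact stabilizer, whose image in $H$ fixes a vertex of $T$. Up to $G$, only finitely many components contain an edge. So Lemma~\ref{L:retract} applies to all of them with a single constant $C$.

Let $\gamma$ be a geodesic of $\Cs$ joining $a,b\in Go$, and subdivide it as in Lemma~\ref{L:tracks}. Adjacent curves in $\Cs$ or in $W_e$ meet. Hence the vertices $q',q''$ belonging to a subsegment $\gamma'$ satisfy $d_\Theta(q',q'')\leq C(|\gamma'|+C')$, with $C'$ uniform. Consecutive subsegments use the same anchor at their common endpoint. Summing gives $d_\Theta(a,b)\leq C(1+C')(|\gamma|+1)$. The orbit map to $\Cs$ is therefore a quasi-isometric embedding, and Theorem~\ref{T:cc} applies.
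\end{proof}

\section{Bounding the number of cells}\label{S:bound}

\subsection{Cells and local graphs}
Let $U$ be a piece of a cut system $\Sy$. A cut $(e,t)$ in $U$ is \emph{deep} if $t$ differs by at least $t_0$ from the level of each cut of $\Sy$ on $e$. The cuts of a middle system are deep for $\OO$, and the cuts of $\OO$ are deep for every middle system. By \eqref{E:nest} and the choice of $o$, if $(e,t)$ is deep in $U$, then
\begin{equation}\label{E:far}
|\lambda_e(q)-t|\geq t_0/2\qquad\text{for every vertex $q$ of $\Theta_R(U)$.}
\end{equation}

\begin{lemma}\label{L:local}
There is a uniform $r_2$ such that, if $(e,t)$ is deep in $U$, every $x\in X_R(e,t)$ is within $r_2$ of a segment $[j_e(q'),j_e(q'')]$ with $q',q''$ in one component of $\Theta_R(U)$.
\end{lemma}

\begin{proof}
In this proof, ``near'' means at uniformly bounded distance in $W_e$. Let $x$ be within $r_1$ of $[j_e(a),j_e(b)]$ as in the definition of $X_R(e,t)$, and let $\gamma$ be a geodesic of $\Cs$ from $a$ to $b$. By Proposition~\ref{P:compare}, $\psi_e(x)$ is near a vertex $u$ of $\gamma$. Then $|\lambda_e(u)-t|$ is uniformly bounded, so $u$ lies in $U$. Take a subsegment $[u',u'']\ni u$ carried by $U$, with its vertices $q',q''$. The cell $x$ is within $r_2=r_1+2$ of one of
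\[[j_e(a),j_e(q')],\qquad[j_e(q'),j_e(q'')],\qquad[j_e(q''),j_e(b)].\]
By symmetry, it suffices to exclude the first segment when $q'$ is an anchor.

In that case $u'$ and $q'$ are joined by a uniformly short sequence of curves, with consecutive curves meeting, all at levels uniformly close to a cut bounding $U$. Along this sequence, $\lambda_e-t$ is always at least $t_0/2$ or always at most $-t_0/2$. By $(*)$ and the hyperbolicity of $\Cs$, the same holds up to a uniform error along a geodesic $[u',q']$ of $\Cs$. So $\psi_e(x)$ is not near $[u',q']$.

If $x$ were within $r_2$ of the first segment, Proposition~\ref{P:compare} would now put $\psi_e(x)$ near a vertex $u_1$ of $\gamma$ between $a$ and $u'$. The subsegment $[u_1,u]$ would have uniformly bounded diameter in $W_e$, by Proposition~\ref{P:compare}(1). It contains $u'$, which contradicts $|\lambda_e(u')-t|\geq t_0/2$.
\end{proof}

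\subsection{Convex hulls}
The next lemma uses the notation of \S\ref{S:one}. Its constant does not depend on $P$, and this is why $N$ does not depend on $G$. The passage from nonamenability to an isoperimetric inequality goes back to Brooks \cite{Brooks}.

\begin{lemma}\label{L:hull}
For each $r$ there is $C=C(g,r)$ with the following property. Let $P<\pi_1S$ be purely pseudo-Anosov, acting freely on a connected graph $\Theta$ with $m$ orbits of edges. Let $j\colon\Theta\to\HH^3$ be equivariant and geodesic on edges. Consider the $x\in\Gamma_g$ for which $xy_0$ is within $r$ of a segment with endpoints in $j(\Theta)$, but is not within $r+1$ of $j(\Theta)$. These form at most $Cm$ orbits under $P$.
\end{lemma}

\begin{proof}
We may assume $m\geq1$. The group $P$ has infinite index in $\pi_1S$, has no parabolic elements, and is free of rank at most $m$. Finitely generated subgroups of infinite index in the fiber group are geometrically finite \cite{SS}. So $P$ is a Schottky group, possibly of rank $0$ or $1$. Its domain of discontinuity $\Omega$ is dense, and $\Omega/P$ is a closed surface of genus at most $m$.

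Choose a set $F\subset\Omega$ of at most $4(m+1)$ points so that the images of the vertices of $\Theta$ lie in the interior of the closed convex hull $K$ of $PF$. Then $j(\Theta)\subset K$. The quotient $K/P$ is compact apart from one spike of finite volume for each orbit in $PF$. By Thurston's theorem on boundaries of convex hulls \cite{EM}, $\partial K/P$ is a complete hyperbolic surface homeomorphic to $(\Omega\smallsetminus PF)/P$. Its ends lie on the spikes and are cusps. Therefore
\begin{equation}\label{E:area}
\area(\partial K/P)\leq2\pi(6m+2).
\end{equation}

Let $Z$ be the ball of radius $r+3$ about $y_0$. The function $\omega(x)=\vol(K\cap xZ)$ is summable on $P\backslash\Gamma_g$. Fix $b_1,b_2\in\pi_1S$ that fix $u_0$ and generate a free group of rank two. No nontrivial element of this group is conjugate into $P$, so it acts freely on $P\backslash\Gamma_g$ from the right. The isoperimetric inequality in the $4$--regular tree gives
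\[\sum_{x\in P\backslash\Gamma_g}\omega(x)\leq\sum_{x\in P\backslash\Gamma_g}\ \sum_{i=1,2}|\omega(xb_i)-\omega(x)|.\]
Let $Z'$ be a ball containing $Z\cup b_1Z\cup b_2Z$. The relative isoperimetric inequality in $xZ'$ gives
\[|\omega(xb_i)-\omega(x)|\leq\min\{\vol(xZ'\cap K),\vol(xZ'\smallsetminus K)\}\leq C'\area(\partial K\cap xZ').\]
The balls $xZ'$ cover each point boundedly many times. Together with \eqref{E:area}, this yields
\begin{equation}\label{E:sum}
\sum_{x\in P\backslash\Gamma_g}\big(\vol(K\cap xZ)+\area(\partial K\cap xZ)\big)\leq C''m,
\end{equation}
where $C'$ and $C''$ depend only on $g$ and $r$.

Now let $x$ be as in the statement, and let $y$ be a point of the segment within $r$ of $xy_0$. Then $d(y,j(\Theta))>1$. The set of directions from $y$ to $j(\Theta)$ is connected and contains two opposite directions, so it contains two orthogonal ones. Hence $K$ contains a right triangle with legs of length $1$ meeting at $y$. Erect unit normal segments on one side of this triangle. Each of them lies in $xZ$, and either stays in $K$ or meets $\partial K$. Orthogonal projection to a plane does not increase area, so the term of \eqref{E:sum} for $x$ is at least the area of the triangle. The lemma follows.
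\end{proof}

\begin{lemma}\label{L:trivial}
Let $U$ be a piece with trivial stabilizer in $H$, and let $e$ be an edge meeting $U$. Suppose $\Theta_R(U)$ has $m$ orbits of edges under $G_0$. Then
\[\sum_{(e,t)\text{ deep in }U}\#\big(G_0\backslash X_R(e,t)\big)\leq C_1m+\ell(U,e).\]
Here $C_1$ is uniform, and the sum of the numbers $\ell(U,e)$ over all $G$--orbits of such pairs $(U,e)$ is $O(1)$.
\end{lemma}

\begin{proof}
Extend $j_e$ geodesically over the edges of $\Theta_R(U)$. Apply Lemma~\ref{L:hull} with $r=r_2$ to one component from each $G_0$--orbit, with $P$ its stabilizer. By Lemma~\ref{L:local}, this bounds the number of orbits of cells in question by $C_1m$, except for the cells within $r_2+1$ of $j_e(\Theta_R(U))$. By \eqref{E:far} and Proposition~\ref{P:compare}, no cell of a deep cut is that close to the image of a vertex, or of an edge of a cross-section. Let $\ell(U,e)$ count the orbits of cells within $r_2+1$ of the images of the links. Only finitely many $G$--orbits of links occur, and each is close to finitely many cells.
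\end{proof}

\begin{lemma}\label{L:middle}
For each $R$ there is a middle system $\M$ with $(N-4t_0)\|\M\|_R\leq C_0C_1\|\OO\|_R+O(1)$.
\end{lemma}

\begin{proof}
For one edge $e$ in each $G$--orbit, choose $t_e\in[2t_0,n_e-2t_0]$ minimizing $\#(G_0\backslash X_R(e,t_e))$. Apply Lemma~\ref{L:trivial} to the piece of $\OO$ inside $e$. Then sum over the orbits and use \eqref{E:edges}.
\end{proof}

\subsection{Reducible vertices}
Let $f$ be pure, with canonical reduction system $\sigma$. As in \cite{LR}, we use the action of $\Gamma_f$ on the tree $T_\sigma$ dual to the lifts of $\sigma$. Torsion free, purely pseudo-Anosov subgroups act freely on it. The tree is not locally finite, and the next lemma compensates for this.

\begin{lemma}\label{L:paths}
Let $\mathcal P$ be a finite set of geodesics of length four in $T_\sigma$. There is $C=C(f,\mathcal P)$ with the following property. Suppose $V<\Gamma_f$ acts freely on $T_\sigma$, and $\mathcal E$ is a union of $m$ orbits of edges under $V$. Then the pairs $(\theta,p)\in\Gamma_f\times\mathcal P$ with $\theta p\subset\mathcal E$ form at most $Cm$ orbits under $V$.
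\end{lemma}

\begin{proof}
Consider a vertex of $T_\sigma$ lying over a component $Y$ of $S\smallsetminus\sigma$. If $f|_Y$ is pseudo-Anosov, the stabilizer of the vertex is a lattice acting on $\HH^3$. Otherwise it is $\pi_1Y\times\Z$, which acts on $\HH^2$ through a finite area structure on $Y$. In both cases the edges at the vertex correspond equivariantly to disjoint horoballs.

The stabilizers of two distinct edges at the vertex intersect trivially in the first case, and in the center in the second. At adjacent vertices of the second kind the centers intersect trivially, because $f$ twists about the curve between them. So a geodesic of length three has trivial pointwise stabilizer.

A \emph{turn} is a $\Gamma_f$--translate of a pair of consecutive edges of a path in $\mathcal P$. The two horoballs of a turn are a bounded distance apart. At each vertex, $V$--equivariantly, choose an upper half-space model in which $\infty$ is not a parabolic point. Orient each turn from the Euclidean smaller horoball to the larger, breaking ties arbitrarily. The larger horoball passes within a bounded distance of the top of the smaller one. Since the horoballs are disjoint, each edge is the source of at most $C'$ turns, where $C'=C'(f,\mathcal P)$.

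Call a geodesic of length three made of turns \emph{good} unless both turns point to its middle edge. A good geodesic can be recovered from one of its edges by following two oriented turns. So there are at most $C''m$ orbits of good geodesics in $\mathcal E$. The middle turn of $\theta p$ points to only one of its two edges, so one of the two subpaths of $\theta p$ of length three is good. That subpath, its position, and $p$ determine $\theta$.
\end{proof}

\begin{lemma}\label{L:outer}
There is $C_2$, depending only on the types and $t_0$, such that $\|\OO\|_R\leq C_2\|\M\|_R+O(1)$ for every middle system $\M$.
\end{lemma}

\begin{proof}
Each piece $U$ of $\M$ contains one vertex of $T$. By \eqref{E:edges}, it suffices to bound the number of orbits of cells counted by $\|\OO\|_R$ in $U$ linearly in the number of orbits of edges of $\Theta_R(U)$, with errors summing to $O(1)$. If the vertex has trivial stabilizer, this is Lemma~\ref{L:trivial}, since the type bounds the valence.

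Suppose the stabilizer is $\langle f\rangle\neq1$. Let $\Theta$ be a component of $\Theta_R(U)$, with stabilizer $V<G\cap\Gamma_f$ and $m$ orbits of edges. Consider cells $x$ of outer cuts $(e,t)$ in $U$ that lie within $r_2$ of a segment $[j_e(q),j_e(q')]$ with $q,q'\in\Theta$. By \eqref{E:far} there are none if $m=0$. By Lemma~\ref{L:local}, it is enough to bound the size of an arbitrary finite set of $V$--orbits of such cells. Fix such a set.

For a vertex $u$ of $\Theta$, let $T_u\subset T_\sigma$ be the subtree spanned by the vertices whose closed dual regions meet $\hull_u$; compare \cite[\S3.3]{LR}. If $u$ and $u'$ meet, then $T_u\cap T_{u'}\neq\emptyset$. Choose, $V$--equivariantly, points $\xi_u\in\Lambda_u$ that are not endpoints of lifts of $\sigma$. Each $\xi_u$ determines a vertex or an end of $T_u$.

\emph{Step 1: each cell gives a path of length four.} Take $x,q,q'$ as above. Translate by $x^{-1}$ into the setting of \S\ref{S:one}, so that $x$ becomes $y_0$. Choose a uniform $\epsilon$ such that the convex hull of any subset of $\partial\HH^3$ of diameter at most $5\epsilon$ is farther than $r_2$ from $y_0$. By \eqref{E:far} and Lemma~\ref{L:CT}(1),
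\begin{equation}\label{E:small}
\diam\kappa(x^{-1}\Lambda_u)<\epsilon\qquad\text{for every vertex $u$ of $\Theta$.}
\end{equation}
Consequently $\kappa(x^{-1}\xi_q)$ and $\kappa(x^{-1}\xi_{q'})$ are at least $3\epsilon$ apart.

The components of $\sigma$ are fixed by $f$. By Definition~\ref{D:tree}(2), they lie in none of the sets $\D_{e'}$ at our vertex, so $|\lambda_e-t|\geq t_0$ on them. Lemma~\ref{L:CT}(2) shows that the geodesic $(x^{-1}\xi_q,x^{-1}\xi_{q'})$ crosses four consecutive lifts of $\Phi_*(x)^{-1}\sigma$ within a uniform ball about the basepoint. We can write $x=\theta x_i$, where $\theta\in\Gamma_f$ and $x_i$ belongs to a finite list determined by the type and $t_0$. Let $J\subset T_\sigma$ be the geodesic dual to the lifts of $\sigma$ crossed by $(\xi_q,\xi_{q'})$. Then $J$ contains $\theta p$, where $p$ belongs to a finite set $\mathcal P$ of geodesics of length four, also determined by the type and $t_0$.

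\emph{Step 2: the path cannot be extended far inside one subtree.} We claim that there is $s$, depending only on the type and $t_0$, such that no $T_u$ with $u\in\Theta$ contains a subpath of $J$ extending $\theta p$ by $s$ edges on both sides. Suppose $T_u$ contains such a subpath. Then $\Lambda_u$ has points beyond the lifts dual to its second edge and to its second to last edge. There are finitely many possibilities for $\Phi_*(x)^{-1}\sigma$, and for each of them distinct lifts are a definite distance apart. So for large $s$, after translating by $x^{-1}$, these two lifts cut off very short arcs about $x^{-1}\xi_q$ and $x^{-1}\xi_{q'}$. Their images under $\kappa$ then have diameter less than $\epsilon$. This gives $\diam\kappa(x^{-1}\Lambda_u)\geq\epsilon$, contradicting \eqref{E:small}.

\emph{Step 3: counting.} Choose vertices $\tau_u\in T_u$, $V$--equivariantly, as follows. If $\xi_u$ determines a vertex, take that vertex. If it determines an end, go so far toward this end that, for each of our finitely many orbits of cells, $[\tau_q,\tau_{q'}]$ agrees with $J$ within distance $s+1$ of $\theta p$.

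For each edge $uu'$ of $\Theta$, the segment $[\tau_u,\tau_{u'}]$ is the union of a path in $T_u$, a path in $T_{u'}$, and possibly a \emph{bridge}. The bridge is the shortest path from $T_u$ to $T_{u'}$, and it occurs only if these subtrees are disjoint, hence only for links. Let $b$ be the total length of a set of $V$--orbit representatives of the bridges. The sum of the numbers $b$ over all $G$--orbits of pairs $(U,\Theta)$ is $O(1)$.

The union $A$ of the segments $[\tau_u,\tau_{u'}]$ is a $V$--invariant subtree, and $A/V$ is a finite graph of rank at most $m$. Call a vertex of $A$ \emph{special} if it has valence at least three in $A$, lies on a bridge, or is an endpoint of one of the paths just described. The last two kinds form at most $4m+b$ orbits, and they include all leaves. By counting Euler characteristic, the valences of the special vertices of $A/V$ sum to at most a universal multiple of $m+b$.

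A geodesic of $A$ containing no special vertex lies in a single $T_u$. By Step 2, each path $\theta p$ therefore lies in the set $\mathcal E$ of edges of $A$ within distance $s+4$ of a special vertex. The number of $V$--orbits in $\mathcal E$ is at most a universal multiple of $(s+5)(m+b)$. Since $x$ is determined by $\theta$ and $i$, Lemma~\ref{L:paths} bounds the number of orbits of cells by $C(m+b)$, where $C$ depends only on the type and $t_0$.
\end{proof}

\subsection{Combining bounds}\label{S:combine}

\begin{proof}[Proof of Proposition~\ref{P:bound}]
Take $N>4t_0+2C_0C_1C_2$. This depends only on the types. Given $R$, choose $\M$ as in Lemma~\ref{L:middle}. By Lemma~\ref{L:outer},
\[\|\OO\|_R\leq C_2\|\M\|_R+O(1)\leq\tfrac12\|\OO\|_R+O(1).\]
Since $\|\OO\|_R$ is finite, it is bounded independently of $R$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BBKL} M. Bestvina, K. Bromberg, A. E. Kent, and C. J. Leininger, \emph{Undistorted purely pseudo-Anosov groups}, J. Reine Angew. Math. 760 (2020).
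\bibitem{Bow07} B. H. Bowditch, \emph{The Cannon--Thurston map for punctured-surface groups}, Math. Z. 255 (2007).
\bibitem{Bow14} B. H. Bowditch, \emph{Uniform hyperbolicity of the curve graphs}, Pacific J. Math. 269 (2014).
\bibitem{Brooks} R. Brooks, \emph{The fundamental group and the spectrum of the Laplacian}, Comment. Math. Helv. 56 (1981).
\bibitem{CT} J. W. Cannon and W. P. Thurston, \emph{Group invariant Peano curves}, Geom. Topol. 11 (2007).
\bibitem{CL} M. Chesser and C. J. Leininger, \emph{Purely pseudo-Anosov subgroups of the genus 2 handlebody group}, Groups Geom. Dyn. 20 (2026).
\bibitem{DKL} S. Dowdall, A. E. Kent, and C. J. Leininger, \emph{Pseudo-Anosov subgroups of fibered 3-manifold groups}, Groups Geom. Dyn. 8 (2014).
\bibitem{EM} D. B. A. Epstein and A. Marden, \emph{Convex hulls in hyperbolic space, a theorem of Sullivan, and measured pleated surfaces}, London Math. Soc. Lecture Note Ser. 111 (1987).
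\bibitem{FM} B. Farb and L. Mosher, \emph{Convex cocompact subgroups of mapping class groups}, Geom. Topol. 6 (2002).
\bibitem{GLP} F. G\"ultepe, C. J. Leininger, and W. Pho-On, \emph{A universal Cannon--Thurston map and the surviving curve complex}, arXiv:2101.09876.
\bibitem{Ham05} U. Hamenst\"adt, \emph{Word hyperbolic extensions of surface groups}, preprint (2005).
\bibitem{Ham06} U. Hamenst\"adt, \emph{Train tracks and the Gromov boundary of the complex of curves}, London Math. Soc. Lecture Note Ser. 329 (2006).
\bibitem{KR} I. Kapovich and K. Rafi, \emph{On hyperbolicity of free splitting and free factor complexes}, Groups Geom. Dyn. 8 (2014).
\bibitem{KL} A. E. Kent and C. J. Leininger, \emph{Shadows of mapping class groups: capturing convex cocompactness}, Geom. Funct. Anal. 18 (2008).
\bibitem{KLS} A. E. Kent, C. J. Leininger, and S. Schleimer, \emph{Trees and mapping class groups}, J. Reine Angew. Math. 637 (2009).
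\bibitem{KMT} T. Koberda, J. Mangahas, and S. J. Taylor, \emph{The geometry of purely loxodromic subgroups of right-angled Artin groups}, Trans. Amer. Math. Soc. 369 (2017).
\bibitem{LMS} C. J. Leininger, M. Mj, and S. Schleimer, \emph{The universal Cannon--Thurston map and the boundary of the curve complex}, Comment. Math. Helv. 86 (2011).
\bibitem{LR} C. J. Leininger and J. Russell, \emph{Pseudo-Anosov subgroups of general fibered 3-manifold groups}, arXiv:2204.04111.
\bibitem{MS} J. Maher and A. Sisto, \emph{Random subgroups of acylindrically hyperbolic groups and hyperbolic embeddings}, arXiv:1701.00253.
\bibitem{MM1} H. A. Masur and Y. N. Minsky, \emph{Geometry of the complex of curves I: Hyperbolicity}, Invent. Math. 138 (1999).
\bibitem{MM2} H. A. Masur and Y. N. Minsky, \emph{Geometry of the complex of curves II: Hierarchical structure}, Geom. Funct. Anal. 10 (2000).
\bibitem{Ryang} J. Ryang, \emph{Pseudo-Anosov subgroups of surface bundles over tori}, arXiv:2505.07848.
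\bibitem{SS} G. P. Scott and G. A. Swarup, \emph{Geometric finiteness of certain Kleinian groups}, Proc. Amer. Math. Soc. 109 (1990).
\bibitem{TT} S. J. Taylor and G. Tiozzo, \emph{Random extensions of free groups and surface groups are hyperbolic}, arXiv:1501.02846.
\bibitem{Tsh} B. Tshishiku, \emph{Convex-cocompact subgroups of the Goeritz group}, arXiv:2109.06981.
\bibitem{Vokes} K. M. Vokes, \emph{Hierarchical hyperbolicity of graphs of multicurves}, arXiv:1711.03080.
\end{thebibliography}

\end{document}
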